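\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[The sharp bound on veering tetrahedra]{The sharp bound on veering tetrahedra in terms of the normalized dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a fully-punctured pseudo-Anosov map with normalized dilatation $P$. We prove that the veering triangulation of its mapping torus has at most $P+P^{-1}-1$ tetrahedra, and we classify the cases of equality, which occur for every possible number of tetrahedra. This replaces Tsang's bound $\frac12P^2$ by the optimal one and answers his question on the growth exponent. We also prove the sharp bound $\log_\mu P$ on the number of toggle tetrahedra, where $\mu$ is the golden ratio. As an application, we locate the smallest accumulation point of the normalized dilatations of maps with one puncture orbit.
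\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a connected oriented surface of finite type. An orientation-preserving homeomorphism $f$ of $S$ is \textit{pseudo-Anosov} with \textit{dilatation} $\lambda>1$ if it preserves two transverse singular measured foliations and multiplies their measures by $\lambda$ and $\lambda^{-1}$. It is \textit{fully-punctured} if $S$ has at least one puncture and the foliations have no singularities away from the punctures. To compare maps on different surfaces one uses the \textit{normalized dilatation}
$$P(f)=\lambda^{|\chi(S)|}.$$
Write $\mathcal D$ for the set of normalized dilatations of fully-punctured maps, and $\mu=\frac{1+\sqrt5}{2}$ for the golden ratio.

Tsang \cite[Theorem 1.4]{Tsa23} showed that $\mathcal D$ consists of six isolated points, the least being $\mu^2$, and a dense subset of $[\mu^4,\infty)$. His proof uses the \textit{veering triangulation} $\Delta_f$, a canonical ideal triangulation of the mapping torus $M_f$ discovered by Agol \cite{Ago11}. Let $N(f)$ be its number of tetrahedra. An upper bound for $N(f)$ in terms of $P(f)$ reduces the study of an initial segment of $\mathcal D$ to a finite search, and the strength of the bound decides how long a segment can be reached. This leads to

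\begin{quest}[{\cite[Question 7.5]{Tsa23}}]\label{quest:exponent}
What is the least $\alpha$ such that $N(f)=O(P(f)^\alpha)$ over all fully-punctured pseudo-Anosov maps $f$?
\end{quest}

It was known that $1\le\alpha\le2$. We show that $\alpha=1$, and in fact we find the exact extremal function. Put $R=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $L=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$.

\begin{thm}\label{thm:main}
Let $f:S\to S$ be a fully-punctured pseudo-Anosov map, and write $N=N(f)$ and $P=P(f)$. Then
$$N\le P+P^{-1}-1.$$
Equality holds if and only if $S$ is a once-punctured torus and $f$ is conjugate to the map induced by $\pm R^{N-1}L$ or $\pm RL^{N-1}$.
\end{thm}

In particular $N<P$. Every veering triangulation has $N\ge2$, and for each $N\ge 2$ the theorem gives the least possible normalized dilatation.

The tetrahedra of $\Delta_f$ are of two kinds, \textit{fans} and \textit{toggles} (Section \ref{subsec:local}). Based on once-punctured torus bundles, Tsang \cite[Section 7.3]{Tsa23} suggested that the two kinds should obey separate bounds, with $P$ growing exponentially in the number of toggles. Our second theorem confirms this with the best constant.

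\begin{thm}\label{thm:toggle}
Let $f$ be a fully-punctured pseudo-Anosov map, and suppose that $\Delta_f$ has $T$ toggle tetrahedra. Then
$$P(f)\ge\mu^{T},$$
and the inequality is strict if $\Delta_f$ has a fan tetrahedron. The number $T$ is positive and even, and equality is attained for every such $T$.
\end{thm}

The proofs of both theorems are by hand, and they make no assumption on the number of boundary components of $M_f$.

\subsection{Previous work}

Farb, Leininger and Margalit \cite{FLM11} proved that the fully-punctured maps with bounded normalized dilatation have only finitely many mapping tori. Agol \cite{Ago11} introduced the approach to this theorem through counting veering tetrahedra, and Agol and Tsang \cite{AT24} obtained a bound of order $P^6\log P$. The best bounds that we know of before this paper are the following.

\begin{thm}[{Tsang \cite[Theorems 1.7 and 1.8]{Tsa23}}]\label{thm:tsang}
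Every fully-punctured pseudo-Anosov map satisfies $N\le\frac12P^2$. If $P\le6.86$ and the mapping torus has one boundary component, then $N\le16$.
\end{thm}

These bounds have recently been applied to profinite questions in \cite{CMUY26}. The number $16$ is the limit of the census \cite{GSS}. To describe $\mathcal D$, Tsang combined a search of this census with the theorem of Hironaka and Tsang \cite{HT25} that $P\ge\mu^4$ when the punctures form at least two orbits.

\subsection{Consequences for normalized dilatations}

By Theorem \ref{thm:main}, $P\le6.86$ already implies $N\le6$. More usefully, the existing census contains the veering triangulation of every fully-punctured map with $P<\mu^6\approx17.944$. Combining this with a computation in \cite{Tsa23} gives the counterpart of \cite[Theorem 1.4]{Tsa23} for accumulation points in the case not covered by \cite{HT25}.

\begin{thm}\label{thm:oneorbit}
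Let $\mathcal D'$ be the set of normalized dilatations of fully-punctured pseudo-Anosov maps whose punctures form a single orbit. Every such map with $P<17.94$ has $b_1(M_f)=1$, and $\mathcal D'$ has only finitely many elements below $17.94$. The smallest accumulation point of $\mathcal D'$ lies between $17.94$ and $17.95$.
\end{thm}

This is the only result of the paper that depends on a computer calculation. We quote that calculation and have not repeated it.

\subsection{Ideas in the proof of Theorem \ref{thm:main}}

Like Tsang, we start from an extremal edge and compare a sum over the faces of $\Delta_f$ with $\log P$. His argument uses the width of an edge, which depends on a choice of fiber. We use the area of the rectangle spanned by the edge, which is invariant under $f$. These areas are familiar from the study of Lagrange spectra \cite{HMU15}.

Each face joins its two edges of equal color, so the faces form a $4$-valent graph on the edges of $\Delta_f$. This graph is the union of the ladderpoles of Futer and Gu\'eritaud \cite{FG13}. We give each face a length, so that the lengths add up to $4\log P$. The length of a face turns out to be a distance in the hyperbolic plane, determined by the areas of its three edges.

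Next we sort the edges by area and show that every threshold is crossed at least four times, in a suitable sense. Four crossings is what two traveling salesman tours would give, and the remaining problem resembles the subtour relaxation of \cite{DFJ54}. Our distances satisfy the Monge inequality, and for such distances Supnick \cite{Sup57} showed that the best tour goes up through every second point and comes down through the others. We write down the corresponding dual solution. It bounds the total length from below by the lengths of four broken geodesics, and the triangle inequality finishes the proof.

{\bf Outline of paper.} Section \ref{sec:background} recalls the construction of $\Delta_f$ from rectangles. Section \ref{sec:toggle} derives three product formulas for $P$ and proves Theorem \ref{thm:toggle}. Section \ref{sec:cuts} introduces the lengths of faces and counts crossings, and Section \ref{sec:bound} proves Theorem \ref{thm:main}. Two elementary inequalities are postponed to Appendix \ref{sec:calculus}. Section \ref{sec:application} contains the applications, and Section \ref{sec:questions} lists some questions.

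{\bf Notational conventions.} In Sections \ref{sec:background}--\ref{sec:bound},
\begin{itemize}
\item $f:S\to S$ is a fixed fully-punctured pseudo-Anosov map, and we abbreviate $\Delta=\Delta_f$, $N=N(f)$ and $P=P(f)$;
\item the words \textit{edge} and \textit{face} always refer to $\Delta$ or to its infinite cyclic cover.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Veering triangulations}

The invariant foliations give $S$ a flat structure in which they are horizontal and vertical. We name the two directions so that $f$ divides horizontal lengths by $\lambda$ and multiplies vertical lengths by $\lambda$. No saddle connection is horizontal or vertical. A \textit{rectangle} is an immersed flat rectangle with horizontal and vertical sides and no puncture in its interior. A maximal rectangle has one puncture in the interior of each side.

\begin{thm}[{Agol \cite{Ago11}; Gu\'eritaud \cite[Theorem 1.1 and Section 2]{Gue16}}]\label{thm:construction}
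There is an ideal triangulation $\widehat\Delta$ of $S\times\mathbb R$ with one tetrahedron for each maximal rectangle. The edges and faces of this tetrahedron correspond to the saddle connections and flat triangles spanned by the four punctures on the rectangle. The map $f$ acts freely on $\widehat\Delta$, and the quotient is the veering triangulation $\Delta$.

Call the edge joining the vertical sides of the rectangle the \emph{bottom edge}, and the edge joining the horizontal sides the \emph{top edge}. Call the faces containing them the \emph{bottom faces} and \emph{top faces}. Then there are ideal triangulations
$$\mathcal T_0,\ \mathcal T_1,\ \dots,\ \mathcal T_N=f(\mathcal T_0)$$
of $S$ such that $\mathcal T_i$ is obtained from $\mathcal T_{i-1}$ by replacing the bottom faces of a tetrahedron $t_i$ with its top faces. The tetrahedra $t_1,\dots,t_N$ represent each tetrahedron of $\Delta$ once.
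\end{thm}

Each edge is the bottom edge of exactly one tetrahedron and the top edge of exactly one. Likewise each face occurs exactly once as a bottom face and exactly once as a top face. So $\Delta$ has $N$ edges and $2N$ faces. The two bottom faces of a tetrahedron are distinct in $\Delta$, and so are the two top faces.

An edge is \textit{red} if its slope is positive and \textit{blue} otherwise. An edge $e$ of $\widehat\Delta$ has a \textit{width} $w(e)$ and a \textit{height} $h(e)$, and we define its \textit{norm} to be
$$|e|=\sqrt{w(e)h(e)}.$$
Colors, norms and ratios of widths are invariant under $f$, so they descend to $\Delta$.

When $S$ is a once-punctured torus, $f$ is conjugate to $\pm W$ for a positive word $W$ containing both $R$ and $L$. In this case $\Delta$ is the monodromy triangulation described in \cite{Gue06}. It has one tetrahedron for each letter of $W$, and its toggles correspond to the changes of letter in the cyclic word.

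\subsection{Faces and tetrahedra}\label{subsec:local}

Consider the smallest rectangle containing a face $F$. One vertex of $F$ is at a corner, and the other two lie on the sides that miss this corner. The two edges at the corner have the same color, which we call the \textit{color} of $F$. We call them the \textit{ends} of $F$: the \textit{wide end} $u$ spans the width of the rectangle, and the \textit{tall end} $v$ spans its height. The third edge $m$ has the other color and is called the \textit{middle}. We write $F=(u\to v;m)$. Then
\begin{equation}\label{eq:face}
w(u)=w(v)+w(m),\qquad h(v)=h(u)+h(m).
\end{equation}

Let $t$ be a tetrahedron with bottom edge $e$ and top edge $e'$. It is a \textit{fan} if $e$ and $e'$ have the same color, and a \textit{toggle} otherwise. The four remaining edges, the \textit{side edges}, alternate in color around the rectangle. The edge $e$ is the wide end of both bottom faces, and $e'$ is the tall end of both top faces. So we can label the side edges $s_1,s_2,m_1,m_2$ in such a way that the faces of $t$ are as follows.
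\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{bottom faces:} & (e\to s_1;\,m_1), & (e\to s_2;\,m_2),\\[2pt]
\text{top faces of a fan:} & (s_2\to e';\,m_1), & (s_1\to e';\,m_2),\\[2pt]
\text{top faces of a toggle:} & (m_1\to e';\,s_2), & (m_2\to e';\,s_1).
\end{array}
\end{equation}
It follows that every edge of $\Delta$ is the wide end of exactly two faces and the tall end of exactly two faces.

\section{Toggle tetrahedra}\label{sec:toggle}

In this section we express $P$ as a product over the tetrahedra in three ways and deduce Theorem \ref{thm:toggle}. The first two formulas will be used again in Section \ref{sec:cuts}.

For a tetrahedron $t$, measure widths in units of the width of its bottom edge. Let $a_t$ and $c_t$ be the widths of the middles of the two top faces, and let $b_t$ be the width of the top edge. By \eqref{eq:face} and \eqref{eq:table} we have $a_t+b_t+c_t=1$, and the wide ends of the top faces have widths $1-c_t$ and $1-a_t$.

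\begin{lemma}\label{lemma:products}
We have
$$\prod_t\frac1{b_t}=P^3,\qquad \prod_t\frac1{(1-a_t)(1-c_t)}=P^2,\qquad \prod_{t\text{ toggle}}\frac{(1-a_t)(1-c_t)}{a_tc_t}=P^2,$$
where the first two products run over all tetrahedra of $\Delta$.
\end{lemma}

\begin{proof}
Each $\mathcal T_i$ has $3|\chi(S)|$ edges and $2|\chi(S)|$ faces, and $f$ divides all widths by $\lambda$. Hence the product of the widths of the edges is divided by $P^3$ between $\mathcal T_0$ and $\mathcal T_N$. Passing through $t$ multiplies this product by $b_t$. This gives the first formula.

The product of the widths of the wide ends of the faces is divided by $P^2$ between $\mathcal T_0$ and $\mathcal T_N$. Passing through $t$ multiplies it by $(1-a_t)(1-c_t)$. This gives the second formula.

The product of the widths of the middles of the faces is also divided by $P^2$. By \eqref{eq:table}, passing through a fan does not change it. In a toggle, the middles of the bottom faces are the wide ends of the top faces, so passing through a toggle multiplies it by $a_tc_t/((1-a_t)(1-c_t))$. This gives the third formula.
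\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toggle}]
Put $z_t=a_tc_t/b_t>0$. Since $(1-a_t)(1-c_t)=b_t+a_tc_t$, Lemma \ref{lemma:products} gives
$$\prod_t(1+z_t)=P,\qquad\prod_{t\text{ toggle}}(1+z_t^{-1})=P^2.$$
The second identity shows that $T>0$. Discard the fans from the first product and apply the inequality of arithmetic and geometric means to both. We get
$$P^{-1/T}\le\frac1T\sum_{t\text{ toggle}}\frac1{1+z_t},\qquad P^{-2/T}\le\frac1T\sum_{t\text{ toggle}}\frac{z_t}{1+z_t},$$
and the first inequality is strict if there is a fan. Adding them gives $P^{-1/T}+P^{-2/T}\le1$, that is, $P^{1/T}\ge\mu$.

Sending the bottom edge of each tetrahedron to its top edge permutes the edges of $\Delta$, and changes the color exactly at the toggles. So $T$ is even. Finally, the map $(RL)^k$ on the once-punctured torus has $T=2k$ and $P=\mu^{2k}$.
\end{proof}

\section{Lengths of faces and cuts}\label{sec:cuts}

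This section contains the two geometric inputs to Theorem \ref{thm:main}. In Section \ref{subsec:lengths} we distribute $4\log P$ among the faces. In Section \ref{subsec:cuts} we bound from below the number of faces that connect edges of small norm to edges of large norm.

\subsection{Faces as hyperbolic segments}\label{subsec:lengths}

For $x,y,m>0$, let $\rho(x,y;m)$ be the distance between $(0,x)$ and $(m,y)$ in the upper half-plane model of $\mathbb H^2$. Thus
\begin{equation}\label{eq:rho}
2\cosh\rho(x,y;m)=\frac{x^2+y^2+m^2}{xy}.
\end{equation}
This function is symmetric in $x,y$ and increasing in $m$, and $\rho(x,x;m)=2\arcsinh\frac m{2x}$. We abbreviate $\rho(x,y)=\rho(x,y;1)$.

\begin{defn}
The \textit{length} of a face $F=(u\to v;m)$ is $\ell(F)=\rho(|u|,|v|;|m|)$.
\end{defn}

\begin{prop}\label{prop:total}
For $F=(u\to v;m)$ we have
\begin{equation}\label{eq:length}
\ell(F)=\log\frac{w(u)}{w(v)}+\log\frac{|v|}{|u|}.
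\end{equation}
The lengths of the faces of $\Delta$ add up to $4\log P$.
\end{prop}

\begin{proof}
By \eqref{eq:face}, $|m|^2=(w(u)-w(v))(h(v)-h(u))$. Therefore
$$2\cosh\ell(F)=\frac{w(u)h(v)+w(v)h(u)}{|u||v|}=q+q^{-1},\qquad\text{where } q=\sqrt{\frac{w(u)h(v)}{w(v)h(u)}}>1.$$
So $\ell(F)=\log q$, which is \eqref{eq:length}.

Now sum \eqref{eq:length} over all faces. The second terms cancel, since each edge is twice a wide end and twice a tall end. The first terms for the two top faces of $t$ add up to $\log((1-a_t)(1-c_t)/b_t^2)$. By Lemma \ref{lemma:products} the total is $-2\log P+6\log P$.
\end{proof}

We will use the following properties of $\rho$.

\begin{lemma}\label{lemma:rho}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $|\rho(x,y)-\rho(x',y)|\le|\log(x/x')|$.
\item If $x\le x'$ and $y\le y'$, then $\rho(x,y)+\rho(x',y')\le\rho(x,y')+\rho(x',y)$.
\item If $m\ge y$, then $\rho(x,y;m)\ge\rho(x,m;y)+\log(m/y)$.
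\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. For (ii), the segment from $(0,x)$ to $(1,y')$ meets the segment from $(0,x')$ to $(1,y)$. Exchange their second halves and apply the triangle inequality. For (iii), equation \eqref{eq:rho} gives $\cosh\rho(x,y;m)=\frac my\cosh\rho(x,m;y)$, and $\cosh(s+\log r)\le r\cosh s$ for $r\ge1$.
\end{proof}

\subsection{Counting faces across a cut}\label{subsec:cuts}

\begin{defn}
A \textit{cut} is a partition of the edges of $\Delta$ into nonempty sets $V$ and $U$ such that $|v|\le|u|$ for all $v\in V$ and $u\in U$. We say that a face
\begin{itemize}
\item \textit{leaves} if its wide end is in $V$ and its tall end is in $U$;
\item \textit{enters} if its wide end is in $U$ and its tall end is in $V$;
\item \textit{hangs} if both ends are in $V$ and its middle is in $U$;
\item is \textit{low} if all three of its edges are in $V$.
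\end{itemize}
\end{defn}

Each edge is twice a wide end and twice a tall end. So, in each color, as many faces enter as leave.

\begin{prop}\label{prop:cut}
Suppose that $J$ faces enter and $H$ faces hang for some cut. Then $J+H\ge2$.
\end{prop}

The proof uses a quantity that increases through fans. For $F=(u\to v;m)$ put
$$\kappa(F)=|u|^2-|v|^2.$$
If $F$ is a bottom face of a fan, its \textit{successor} $F^+$ is the top face in the same column of \eqref{eq:table}. The faces $F$ and $F^+$ have the same middle.

\begin{lemma}\label{lemma:successor}
If $F$ is a bottom face of a fan, then $\kappa(F^+)>\kappa(F)$. Consequently, starting from any face and taking successors, one arrives at a bottom face of a toggle.
\end{lemma}

\begin{proof}
By \eqref{eq:face}, $\kappa(u\to v;m)=w(m)h(u)-h(m)w(u)+|m|^2$. Take $F=(e\to s_1;m_1)$ and $F^+=(s_2\to e';m_1)$. Since $w(s_2)=w(e)-w(m_2)$ and $h(s_2)=h(e)+h(m_2)$,
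$$\kappa(F^+)-\kappa(F)=w(m_1)h(m_2)+h(m_1)w(m_2)>0.$$
The second statement follows because $\Delta$ has finitely many faces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Suppose that $J+H\le1$. The six edges of a toggle form two monochromatic \textit{triples}: the lower triple $(e,s_1,s_2)$ and the upper triple $(e',m_1,m_2)$. Each triple consists of the ends of two faces, and the middles of those faces are the side edges of the other triple. We first show:

\begin{itemize}
\item[$(*)$] If one triple of a toggle lies in $V$, then so does the other.
\end{itemize}

Suppose that a triple $X$ lies in $V$ and the other triple $Y$ does not. If both side edges of $Y$ are in $U$, then both faces of $X$ hang, so $H\ge2$. If exactly one is in $U$, then a face of $X$ hangs and a face of $Y$ enters or leaves, so $H\ge1$ and $J\ge1$. If neither is in $U$, then the third edge of $Y$ is in $U$, and the two faces of $Y$ both enter or both leave, so $J\ge2$. Each alternative is excluded, which proves $(*)$.

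\textit{Case 1: $J=0$.} The two ends of every face lie on the same side of the cut. Hence the edges $e,s_1,s_2,e'$ of a fan lie on one side, and each triple of a toggle lies on one side.

If a face hangs, so does its successor. By Lemma \ref{lemma:successor}, a hanging face would therefore give a toggle with a hanging bottom face, contrary to $(*)$. So every face with an end in $V$ is low. Together with $(*)$, this shows that if one face of a tetrahedron is low, then all four are. Since $V$ is nonempty and $M_f$ is connected, every face is low. This is impossible because $U$ is nonempty.

\textit{Case 2: $J=1$ and $H=0$.} Let $F_0$ be the entering face and $F_*$ the leaving face. They have the same color, say red, so each blue triple lies on one side of the cut. By the definition of a cut,
\begin{equation}\label{eq:signs}
\kappa(F_0)\ge0\ge\kappa(F_*).
\end{equation}
Note also that any face other than $F_0$ whose tall end is in $V$ is low.

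We claim that the middle $m$ of $F_0$ is in $V$. Let $t$ be the tetrahedron having $F_0$ as a top face. Its other top face $F'$ has the same tall end as $F_0$, so $F'$ is low. If $t$ were a toggle, its lower triple would be blue and would contain the middle of $F'$, so it would lie in $V$. By $(*)$ the wide end of $F_0$ would then be in $V$, which is false. So $t$ is a fan, and $F_0$ is the successor of a bottom face $F''$ of $t$. We have $F''\ne F_0$ by Lemma \ref{lemma:successor}, and the tall end of $F''$ is the wide end of $F'$. So $F''$ is low, and its middle $m$ is in $V$.

Now take successors $F_0,F_1,\dots,F_r$ until $F_r$ is a bottom face of a toggle. For $i\ge1$, Lemma \ref{lemma:successor} and \eqref{eq:signs} show that $F_i$ is neither $F_0$ nor $F_*$. So for $i\ge1$ both ends of $F_i$ lie on the same side of the cut.

We show by induction that the wide end of $F_i$ is in $U$ for all $i$. This holds for $i=0$. Assume it for some $i<r$, and label the fan above $F_i$ so that $F_i=(e\to s_1;m_1)$ and $F_{i+1}=(s_2\to e';m_1)$. Suppose that $s_2\in V$. As $e\in U$, the face $G=(e\to s_2;m_2)$ enters, so $G=F_0$. Since $G\ne F_i$, we have $i\ge1$, and hence $s_1\in U$. Also $e'\in V$, because both ends of $F_{i+1}$ lie on the same side. Thus $G^+=(s_1\to e';m_2)$ enters as well, so $G^+=G$. This contradicts Lemma \ref{lemma:successor} and completes the induction.

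The upper triple of the toggle above $F_r$ is blue and contains $m$, so it lies in $V$. The lower triple contains the wide end of $F_r$, which is in $U$. This contradicts $(*)$.
\end{proof}

\section{The sharp bound}\label{sec:bound}

We now prove Theorem \ref{thm:main}. In Section \ref{subsec:potentials} we attach two numbers to each edge. In Section \ref{subsec:estimate} we use them to bound the length of each face from below. In Sections \ref{subsec:sum} and \ref{subsec:equality} we add up these bounds and examine the case of equality.

\subsection{Potentials}\label{subsec:potentials}

The next lemma is the dual solution mentioned in the introduction. The broken geodesic in its proof is Supnick's tour \cite{Sup57}.

\begin{lemma}\label{lemma:potentials}
Let $0<x_1\le\dots\le x_n$, and write $\rho_{ij}=\rho(x_i,x_j)$. There are numbers $\varphi_1,\dots,\varphi_n$ and $0=\psi_1\le\dots\le\psi_n$, with $\varphi_1=\frac12\rho_{11}$, such that:
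\begin{enumerate}[label=(\alph*)]
\item $\varphi_i+\varphi_j+\psi_j-\psi_i\le\rho_{ij}$ for $i\le j$;
\item $\varphi_i+\psi_j-\psi_i\le\frac12\bigl(\rho_{ij}+\log\frac{x_j}{x_i}\bigr)$ for $i\le j$;
\item $\sum_{i=1}^n\varphi_i+\psi_n\ge\arcsinh\frac n{2x_1}$, and if $n\ge2$, equality implies $x_2>x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof only, set $x_0=x_1$ and $x_{n+1}=x_n$. Define
$$2\varphi_i=\rho_{i-1,i}+\rho_{i,i+1}-\rho_{i-1,i+1},\qquad \psi_{i+1}-\psi_i=\rho_{i,i+1}-\varphi_i-\varphi_{i+1},$$
with $\psi_1=0$. Then $2\varphi_1=\rho_{11}$ and $2\varphi_n=\rho_{nn}$. Lemma \ref{lemma:rho}(ii) gives
$$2\varphi_i\le\rho_{ii}\qquad\text{and}\qquad\rho_{ii}+\rho_{i+1,i+1}\le2\rho_{i,i+1}.$$
Hence $\psi_i$ is nondecreasing, and (a) and (b) hold for $i=j$. The same lemma gives
\begin{equation}\label{eq:monge}
\rho_{j-1,j+1}-\rho_{j-1,j}\le\rho_{i,j+1}-\rho_{ij}\qquad(1\le i<j\le n).
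\end{equation}

For $j=i+1$, (a) is an equality. When $j>i$ is replaced by $j+1$, the left side of (a) increases by
$$\rho_{j,j+1}-2\varphi_j=\rho_{j-1,j+1}-\rho_{j-1,j}.$$
So (a) follows from \eqref{eq:monge} by induction on $j$.

For $i<j$, inequality \eqref{eq:monge} and Lemma \ref{lemma:rho}(i) give
$$2\varphi_j\ge\rho_{j,j+1}-\rho_{i,j+1}+\rho_{ij}\ge\rho_{ij}-\log\frac{x_j}{x_i}.$$
Subtracting half of this from (a) proves (b).

For (c), the definitions give
$$2\Bigl(\sum_{i=1}^n\varphi_i+\psi_n\Bigr)=2\sum_{i=1}^{n-1}\rho_{i,i+1}+\rho_{11}+\rho_{nn}-2\sum_{i=1}^n\varphi_i=\sum_{i=1}^n\rho_{i-1,i+1}.$$
The last sum is the length of a broken geodesic in $\mathbb H^2$ from $(0,x_1)$ to $(n,x_1)$. Its vertices have first coordinates $0,1,\dots,n$ and heights
$$x_0,\ x_2,\ x_4,\ \dots,\ x_5,\ x_3,\ x_1,$$
where the even and odd sequences meet at the height $x_n=x_{n+1}$. So the sum is at least $\rho(x_1,x_1;n)=2\arcsinh\frac n{2x_1}$. If equality holds and $n\ge2$, then $(1,x_2)$ is an interior point of the geodesic segment from $(0,x_1)$ to $(n,x_1)$, so $x_2>x_1$.
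\end{proof}

\subsection{The estimate for one face}\label{subsec:estimate}

Put $n=N-1$. Both colors occur, so $n\ge1$. List the edges of $\Delta$ as $e_0,e_1,\dots,e_n$ in order of nondecreasing norm, and rescale the flat metric so that $|e_0|=1$. For $i\ge1$ put $x_i=|e_i|\ge1$, and let $\varphi_i$ and $\psi_i$ be given by Lemma \ref{lemma:potentials}. The smallest edge is treated separately: we set
$$\varphi_0=\arcsinh\frac{x_1}2,\qquad\psi_0=0.$$

We need two inequalities, which are proved in Appendix \ref{sec:calculus}.

\begin{claim}\label{claim:A}
If $x\ge1$, then $\arcsinh\frac x2\le\frac12\rho(x,x)+\log x$, with strict inequality if $x>1$.
\end{claim}

\begin{claim}\label{claim:B}
If $y\ge x\ge1$, then
$$2\arcsinh\tfrac y2-2\arcsinh\tfrac x2\ge\rho(x,y)-\rho(x,x)+\log\tfrac yx,$$
with strict inequality if $y>x$.
\end{claim}

\begin{prop}\label{prop:face}
Let $F$ be a face with ends $e_i,e_j$, where $i\le j$, and with middle $e_l$. Put $k=\max\{j,l\}$. Then
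\begin{equation}\label{eq:star}
\ell(F)\ge\varphi_i+\varphi_j+(\psi_k-\psi_i)+(\psi_k-\psi_j).
\end{equation}
If $x_1>1$ and $i=0$, then equality implies $j=0$ and $x_l=x_1$.
\end{prop}

\begin{proof}
The middle and the ends have different colors, so $l\ne i,j$.

\textit{Case 1: $i\ge1$ and $l<j$.} As $|e_l|\ge1$, we have $\ell(F)\ge\rho_{ij}$. Apply Lemma \ref{lemma:potentials}(a).

\textit{Case 2: $i\ge1$ and $l>j$.} By Lemma \ref{lemma:rho}(iii),
$$\ell(F)=\rho(x_i,x_j;x_l)\ge\rho(x_i,x_l;x_j)+\log\frac{x_l}{x_j}\ge\rho_{il}+\log\frac{x_l}{x_j}.$$
In the same way $\ell(F)\ge\rho_{jl}+\log\frac{x_l}{x_i}$. Averaging the two bounds gives
$$\ell(F)\ge\frac12\Bigl(\rho_{il}+\log\frac{x_l}{x_i}\Bigr)+\frac12\Bigl(\rho_{jl}+\log\frac{x_l}{x_j}\Bigr).$$
Apply Lemma \ref{lemma:potentials}(b) to each term.

\textit{Case 3: $i=0$ and $j\ge1$.} Then $l\ge1$. By Claim \ref{claim:A} we have $\varphi_0\le\varphi_1+\log x_1$, strictly if $x_1>1$. It is therefore enough to prove
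\begin{equation}\label{eq:case3}
\ell(F)\ge\log x_1+(\varphi_1+\psi_k)+(\varphi_j+\psi_k-\psi_j).
\end{equation}
For $m\ge x_1$ and any $y>0$, Lemma \ref{lemma:rho}(iii) gives
\begin{equation}\label{eq:lift}
\rho(y,1;m)\ge\rho(y,1;x_1)\ge\rho(y,x_1)+\log x_1.
\end{equation}
If $l<j$, then $\ell(F)\ge\rho_{1j}+\log x_1$ by \eqref{eq:lift}, and \eqref{eq:case3} follows from Lemma \ref{lemma:potentials}(a). If $l>j$, then Lemma \ref{lemma:rho}(iii) and \eqref{eq:lift} give the two bounds
\begin{align*}
\ell(F)&=\rho(x_j,1;x_l)\ge\rho_{jl}+\log x_l,\\
\ell(F)&\ge\rho(1,x_l;x_j)+\log\frac{x_l}{x_j}\ge\rho_{1l}+\log x_1+\log\frac{x_l}{x_j}.
\end{align*}
Their average is
$$\ell(F)\ge\log x_1+\frac12\Bigl(\rho_{1l}+\log\frac{x_l}{x_1}\Bigr)+\frac12\Bigl(\rho_{jl}+\log\frac{x_l}{x_j}\Bigr),$$
and \eqref{eq:case3} follows from Lemma \ref{lemma:potentials}(b).

\textit{Case 4: $i=j=0$.} Then $l\ge1$ and $\ell(F)=2\arcsinh\frac{x_l}2$. By Claim \ref{claim:B} and Lemma \ref{lemma:potentials}(b),
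$$\ell(F)-2\varphi_0\ge\rho_{1l}+\log\frac{x_l}{x_1}-2\varphi_1\ge2\psi_l.$$
The first inequality is strict if $x_l>x_1$.

The last statement of the proposition follows from the strict inequalities noted in Cases 3 and 4.
\end{proof}

\subsection{Adding up the estimates}\label{subsec:sum}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
We sum \eqref{eq:star} over all faces. By Proposition \ref{prop:total}, the left sides add up to $4\log P$. Each edge occurs four times as an end, so the terms in $\varphi$ add up to $4\sum_{i=0}^n\varphi_i$.

Expand the terms in $\psi$ as sums of the nonnegative increments $\psi_{r+1}-\psi_r$, for $1\le r\le n-1$. Fix $r$, and consider the cut with $V=\{e_0,\dots,e_r\}$. The $r$th increment appears once for each face that enters or leaves, and twice for each face that hangs. In total it appears $2J+2H$ times, which is at least $4$ by Proposition \ref{prop:cut}. So the terms in $\psi$ add up to at least $4\psi_n$. With Lemma \ref{lemma:potentials}(c), we obtain
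\begin{equation}\label{eq:final}
\log P\ge\varphi_0+\sum_{i=1}^n\varphi_i+\psi_n\ge\arcsinh\frac{x_1}2+\arcsinh\frac n{2x_1}.
\end{equation}
Call the last two terms $\beta$ and $\gamma$. Then
\begin{equation}\label{eq:product}
n=4\sinh\beta\sinh\gamma=2\cosh(\beta+\gamma)-2\cosh(\beta-\gamma)\le P+P^{-1}-2.
\end{equation}
Since $N=n+1$, this is the required inequality.
\end{proof}

\subsection{The case of equality}\label{subsec:equality}

\begin{proof}[Proof of the equality statement in Theorem \ref{thm:main}]
Suppose that $N=P+P^{-1}-1$. Equality in \eqref{eq:product} forces $\beta=\gamma$, so $x_1^2=n$. It also forces equality throughout \eqref{eq:final}, hence in Lemma \ref{lemma:potentials}(c) and in \eqref{eq:star} for every face.

We claim that both faces with tall end $e_0$ have the form $(e_0\to e_0;e_1)$. If $n=1$, this is clear, since $e_0$ and $e_1$ are the only edges and have different colors. If $n\ge2$, then $x_1>1$. By Proposition \ref{prop:face}, each of the two faces has both ends equal to $e_0$ and a middle of norm $x_1$. By Lemma \ref{lemma:potentials}(c) we have $x_2>x_1$, so this middle is $e_1$.

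Choose a tetrahedron of $\widehat\Delta$ whose top edge $v$ is a lift of $e_0$, and let $(u\to v;m)$ and $(u'\to v;m')$ be its top faces. By the claim, these faces have equal lengths, and $|u|=|u'|$. So \eqref{eq:length} gives $w(u)=w(u')$, and then \eqref{eq:face} gives $w(m)=w(m')$. Distinct lifts of an edge of $\Delta$ have distinct widths. Hence $u=u'$ and $m=m'$.

The two top faces belong to one ideal triangulation of $S$, and we have just seen that they occupy both sides of each of the edges $u,v,m$. As $S$ is connected, they cover $S$, so $\chi(S)=-1$. The thrice-punctured sphere carries no pseudo-Anosov map. Therefore $S$ is a once-punctured torus.

It remains to decide when equality holds on the once-punctured torus. Let $f$ be conjugate to $\pm W$, where $W$ has $r\ge1$ letters $R$ and $s\ge1$ letters $L$. Then $N=r+s$ and $P+P^{-1}=\operatorname{tr}W$. Write each letter as the identity plus a matrix unit, and expand the product. All terms have nonnegative trace. The identity contributes $2$, and each pair consisting of one $R$ and one $L$ contributes $1$. So
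$$\operatorname{tr}W\ge2+rs=N+1+(r-1)(s-1),$$
and equality in the theorem requires $r=1$ or $s=1$. Conversely, $R^{N-1}L$ and $RL^{N-1}$ both have trace $N+1$.
\end{proof}

\section{Application to the set of normalized dilatations}\label{sec:application}

In this section we prove Theorem \ref{thm:oneorbit}, and then treat maps that are not fully-punctured.

\subsection{Maps with one puncture orbit}

The punctures of $S$ form one orbit exactly when $M_f$ has one boundary component. We recall the following from Thurston--Fried theory \cite[Expos\'e 14]{FLP79}. The primitive integral classes in the open cone over the fibered face of $f$ correspond to fibrations of $M_f$ with fully-punctured monodromies. Their normalized dilatations extend to a continuous function on the open face, which tends to infinity at the boundary.

We use the following computation.

\begin{prop}[{\cite[Section 6.2]{Tsa23}}]\label{prop:census}
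Consider the layered veering triangulations with at most $16$ tetrahedra, one boundary component, and first Betti number at least $2$. The least value of the normalized dilatation on their fibered faces is a number $P_*\approx17.944$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:oneorbit}]
Let $f$ have one puncture orbit and $P(f)<17.94$. Since $17.94<\mu^6$ and $\mu^6+\mu^{-6}=18$, Theorem \ref{thm:main} gives $N(f)\le16$. By Proposition \ref{prop:census}, $b_1(M_f)=1$. There are finitely many triangulations with at most $16$ tetrahedra. A manifold with $b_1=1$ has at most one fibration up to isotopy and reversal, so it contributes at most one value. Hence $\mathcal D'$ has finitely many elements below $17.94$.

On the other hand, the fibered face that realizes $P_*$ has positive dimension. The values at its rational points lie in $\mathcal D'$ and are dense in $[P_*,\infty)$. So $P_*<17.95$ is an accumulation point of $\mathcal D'$.
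\end{proof}

\subsection{General pseudo-Anosov maps}

\begin{cor}\label{cor:general}
Let $f$ be a pseudo-Anosov map with dilatation $\lambda$ on a surface of genus $g$ with $s$ punctures and negative Euler characteristic. Let $f^\circ$ be obtained by puncturing at the singularities, and put $Q=\lambda^{6g-6+2s}$. Then $\Delta_{f^\circ}$ has at most $Q+Q^{-1}-1$ tetrahedra, of which at most $\log_\mu Q$ are toggles.

In particular, let $f$ have the least dilatation on the closed surface of genus $g$. For all sufficiently large $g$, the triangulation $\Delta_{f^\circ}$ has at most $321$ tetrahedra and at most $12$ toggles.
\end{cor}

\begin{proof}
By the Euler--Poincar\'e formula, there are at most $4g-4+s$ interior singularities. So $P(f^\circ)\le Q$, and the first statement follows from Theorems \ref{thm:main} and \ref{thm:toggle}. Hironaka \cite{Hir10} proved that the least dilatations $\delta_g$ on closed surfaces satisfy $\limsup\delta_g^{\,g}\le\mu^2$. For the minimizers this gives $\limsup Q\le\mu^{12}$. Finally, $\mu^{12}+\mu^{-12}=322$.
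\end{proof}

For comparison, Theorem \ref{thm:tsang} gives about $5\times10^4$ tetrahedra in the same situation.

\section{Discussion and further questions}\label{sec:questions}

\subsection{Higher Betti numbers}

Tsang \cite[Question 7.1]{Tsa23} asks for the least normalized dilatation among fully-punctured maps with $b_1(M_f)\ge k$. Our bounds bring the case $k=3$ within the existing census. The matrix $R^2L$ induces a map of the four-punctured sphere with three puncture orbits, hence with $b_1\ge3$. This map has $P=7+4\sqrt3$, so $P+P^{-1}=14$. Equality in Theorem \ref{thm:main} occurs only when $b_1=1$. Thus a minimizer for $k=3$ has at most $12$ tetrahedra, and by Theorem \ref{thm:toggle} at most $4$ of them are toggles. We have not carried out this search.

\begin{quest}
Is $7+4\sqrt3$ the least normalized dilatation of a fully-punctured map with $b_1(M_f)\ge3$?
\end{quest}

\subsection{Refinements of the bound}

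Theorem \ref{thm:main} cannot be improved as a bound in terms of $P$ alone, but all the extremal maps are defined on one surface.

\begin{quest}
Does the exponent in Question \ref{quest:exponent} drop below $1$ for maps with $|\chi(S)|\ge2$?
\end{quest}

One can also ask for a multiplicative version. The trace estimate in Section \ref{subsec:equality} answers the next question positively for the once-punctured torus. A positive answer in general would imply the inequality of Theorem \ref{thm:main}.

\begin{quest}
If $\Delta_f$ has $r$ red edges and $s$ blue edges, is $rs\le P+P^{-1}-2$?
\end{quest}

\appendix

\section{Two elementary inequalities}\label{sec:calculus}

\begin{proof}[Proof of Claim \ref{claim:A}]
We have $\frac12\rho(x,x)=\arcsinh\frac1{2x}$. After exponentiating, the claim reads
$$x+\sqrt{x^2+4}\le1+\sqrt{4x^2+1}.$$
This is an equality at $x=1$. For $x>1$,
$$\sqrt{4x^2+1}-\sqrt{x^2+4}=\frac{3(x-1)(x+1)}{\sqrt{4x^2+1}+\sqrt{x^2+4}}>x-1,$$
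because the denominator is less than $(2x+1)+(x+2)=3(x+1)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:B}]
Put
$$r=\frac yx,\quad \xi=e^{\rho(x,y)},\quad E=e^{\rho(x,x)},\quad X=e^{2\arcsinh(x/2)},\quad Y=e^{2\arcsinh(y/2)}.$$
We must show that $r\xi/E\le Y/X$.

By \eqref{eq:rho}, $\xi+\xi^{-1}=r+r^{-1}+(x^2r)^{-1}$. Factoring this identity, and comparing with the case $r=1$, we get
$$r(\xi-r)\Bigl(1-\frac1{r\xi}\Bigr)=\frac1{x^2}=(E-1)\Bigl(1-\frac1E\Bigr).$$
Lemma \ref{lemma:rho}(i) gives $r\xi\ge E>1$. Hence $r(\xi-r)\le E-1$, that is,
$$\frac{r\xi}E\le1+\frac{r^2-1}E.$$

On the other hand, $X+X^{-1}=x^2+2$ and $Y+Y^{-1}=y^2+2$. So
$$Y-X=x^2(r^2-1)+(X^{-1}-Y^{-1})\ge x^2(r^2-1),$$
with strict inequality if $y>x$. Claim \ref{claim:A} says that $X\le x^2E$. Therefore
$$\frac YX\ge1+\frac{x^2(r^2-1)}X\ge1+\frac{r^2-1}E\ge\frac{r\xi}E.\qedhere$$
\end{proof}

\end{document}
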